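\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\ddc}{dd^c}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title[Logarithmic plurigenera and the Bochner formula]
{Logarithmic plurigenera in K\"ahler families and the Bochner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

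\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Wan that logarithmic
plurigenera are constant in log smooth klt families with K\"ahler total
space. The main step is the plurisubharmonic variation of singular
twisted K\"ahler--Einstein metrics. We deduce it from the Bochner
formula for the one-form $dt$, applied to a smooth solution of a
Monge--Amp\`ere equation on the total space. Neither Bergman kernels nor
the abundance theorem are used, and the minimal model program is needed
only for big adjoint classes. The invariance of log-adjoint volumes is
recovered along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact complex manifold with an effective rational divisor
$B$. The numbers
\[
 P_m(X,B)=h^0\bigl(X,m(K_X+B)\bigr),\qquad m\ge1,\ mB\text{ integral},
\]
are the logarithmic plurigenera of the pair. Under a small deformation
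they can only drop, and they stay the same when every section deforms
together with the pair. Their invariance is thus a question about
extending sections from one fiber of a family.

For projective families and $B=0$ the question was settled by Siu
\cite{Siu}. The log smooth projective case is due to
Hacon--McKernan--Xu \cite{HMX}. For K\"ahler families with $B=0$, the
nef case was treated by P\u aun and by Deng--Ning--Wang--Zhou (see
\cite{DNWZ} and \cite[Section~2]{LPWZ}), and the general case by
Li--P\u aun--Wang--Zhou \cite{LPWZ}. Liu and Wan \cite{LW} then added a
boundary. Our purpose is to give a simpler proof of their theorem.

In what follows, $p\colon\X\to\Delta$ is a proper holomorphic submersion
from a K\"ahler manifold onto a disk with coordinate $t$, and its fibers
$X_t$ are connected of dimension $n$. A subscript $t$ means restriction
to a fiber. A divisor is \emph{relative SNC} if its components are
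locally of the form $z_i=0$ in coordinates $(z_1,\dots,z_n,t)$.

\begin{theorem}[{\cite[Theorem~1.1]{LW}}]\label{thm:main}
Let $B$ be a relative SNC divisor on $\X$ with rational coefficients in
$[0,1)$. Let $m\ge1$ be such that $mB$ is integral, and put
$L_m=\OO_\X(m(K_{\X/\Delta}+B))$. Then each section of $L_m|_{X_0}$ is
the restriction of a section of $L_m$ defined near $X_0$. The function
$t\mapsto P_m(X_t,B_t)$ is constant, the sheaf $p_*L_m$ is locally free,
and its formation commutes with holomorphic base change.
\end{theorem}

The argument also gives the second main result of \cite{LW}. Volumes
are taken in the sense of Boucksom \cite{BouV}. Thus the volume is a
continuous function of the class, positive exactly on big classes.

\begin{theorem}[{\cite[Theorem~1.3]{LW}}]\label{thm:volume}
Let $B$ be relative SNC with real coefficients in $[0,1]$, and let
$\beta$ be a smooth closed semipositive $(1,1)$-form on $\X$. Then the
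volume of $\mathfrak a_t=c_1(K_{X_t}+B_t)+[\beta_t]$ does not depend on
$t$, and either all or none of the classes $\mathfrak a_t$ are
pseudoeffective.
\end{theorem}

We know of two earlier proofs of Theorem~\ref{thm:main}. The proof in
\cite{LW} follows \cite{LPWZ}. It combines the K\"ahler minimal model
program (MMP) of Hacon--Xie \cite{HX} with a long analytic argument.
That argument involves $C^{1,1}$ solutions of the homogeneous
Monge--Amp\`ere equation, the positivity and asymptotics of local
Bergman kernels, and a stability estimate. The proof of Hu and Liu
\cite{HL} covers more, since only the fibers need to be K\"ahler. In
addition to \cite{HX}, it requires a good minimal model of $(X_0,B_0)$,
and through it the K\"ahler abundance theorem, as well as the
infinitesimal extension theorem of Cao--P\u aun \cite{CP}.

The proof below keeps the frame of \cite{LPWZ,LW} and replaces its long
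parts by short arguments. It does not remove the MMP. The results on big
adjoint classes that both \cite{LPWZ} and \cite{LW} take as input are
still used, and they are stated in Theorem~\ref{thm:mmp}. No statement
proved in \cite{LW} or \cite{HL} is used.

\subsection*{Strategy of the proof}
Let $\omega$ be a K\"ahler form on $\X$. Consider the twisted
K\"ahler--Einstein potentials of the fibers in the classes
$c_1(K_{X_t}+B_t)+\varepsilon[\omega_t]$. Suppose that these classes
have constant volume and that the potentials vary plurisubharmonically.
Then a normalized limit as $\varepsilon\to0$ is a weight to which the
Ohsawa--Takegoshi theorem applies. This reduction comes from
\cite{DNWZ,LPWZ,LW}, and we go through it in
Section~\ref{sec:criterion}.

Section~\ref{sec:models} treats the volumes. Before running the MMP one
must subtract a part of the boundary, as in \cite{HMX,LW}. In \cite{LW}
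this part is followed through all steps of the program and shown to be
exceptional. We avoid this. Without any such information, the model
shows that every parameter is a local minimum of the volume, and upper
semicontinuity then makes the volume constant. The orthogonality
relations needed later follow from this constancy.

The main simplification is in Section~\ref{sec:variation}. On the total
space of a model we solve a \emph{nondegenerate} Dirichlet problem
\[
 T^{n+1}=(n+1)\,\tau\,\mu\wedge\ddc|t|^2,
\]
where $\mu$ is a smooth relative volume form and $\tau>0$ is small. The
solution $T$ is a smooth K\"ahler form, and the equation says that
\[
 \frac{T_t^n}{\mu_t}=\tau\,\tr_T\ddc|t|^2 .
\]
So the Monge--Amp\`ere density on the fibers is, up to a constant, the
squared length of the holomorphic one-form $dt$. The differential
inequality that \cite{LPWZ,LW} extract from Bergman kernels is then the
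Chern--Lu inequality behind the Schwarz lemma \cite{Lu,YauS}.

Several ideas in that section are borrowed. The comparison with a
solution on the total space, the truncated entropy, and the use of
Green's formula and orthogonality are from \cite{LPWZ}, which builds on
Berman--Berndtsson \cite{BB}. The Dirichlet problem is a variant of
Chen's equation for approximate geodesics \cite{Chen}, along which
related computations were made in \cite{CLP}. The proof is assembled in
Section~\ref{sec:proof}.

\section{Fiberwise equations and a criterion for extension}
\label{sec:criterion}

\subsection{Conventions}
We write $\ddc=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and assume
$n\ge1$. Both theorems can be checked over relatively compact subdisks,
so all data are assumed to extend past $\overline\Delta$. A
\emph{product chart} of a smooth family is a chart $(z,t)$ whose domain
is the product of a ball and a disk. A \emph{relative volume form} $\mu$
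is a family of measures on the fibers, given in product charts by
$e^{\lambda(z,t)}dV(z)$ with $\lambda\in L^1_{\rm loc}$. The current
$\ddc\log\mu:=\ddc\lambda$ is globally defined.

For a smooth closed $(1,1)$-form $\xi$ on a compact K\"ahler manifold,
$V_\xi$ is the largest nonpositive $\xi$-psh function, and $\MA_\xi(u)$
is the nonpluripolar product $\langle(\xi+\ddc u)^n\rangle$. Its mass is
at most $\vol(\xi)$ \cite{BEGZ}.

Let $B$ be relative SNC with coefficients $b_i\in[0,1)$. Fix a smooth
metric $h$ on $K_{\X/\Delta}+B$, with curvature $\theta$ and local
weights $\phi$. The expressions $e^{\phi}\prod|z_i|^{-2b_i}dV(z)$ define
a relative volume form $\mu_B$ with
\[
 \ddc\log\mu_B=\theta-[B].
\]
Its densities on the fibers are bounded in $L^r$ for some $r>1$.

\subsection{Uniform bounds and continuity}
In the next two lemmas, $Z$ is any smooth proper family with connected
$n$-dimensional fibers, $\eta$ is a K\"ahler form on $Z$, and $t$ stays
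in a compact subset of the base.

\begin{lemma}\label{lem:bounds}
Let $\xi\le A\eta_t$ be a smooth closed form on $Z_t$ with
$v=\vol(\xi)>0$. Let $\mu=f\eta_t^n$, where $f\ge0$,
$\|f\|_{L^r}\le A$ for some $r>1$, and $\|f\|_{L^1}\ge A^{-1}$. There is
a unique $\xi$-psh function $u$ such that $\MA_\xi(u)=e^u\mu$ and this
measure has mass $v$. It satisfies
\[
 V_\xi-C\le u-\log v\le C,
\]
where $C$ depends on $A$, $r$ and the family, but not on $t$ or $v$.
\end{lemma}

We call $u$ the \emph{solution for} $(\xi,\mu)$.

\begin{proof}
Any such $u$ has minimal singularities \cite[Theorems~3.1
and~4.1]{BEGZ}. Existence and uniqueness in that class are given by
\cite[Theorem~A]{DDL}.

Put $u'=u-\sup u$ and $J=\int e^{u'}\mu$, so that
$\sup u=\log v-\log J$. By Skoda's theorem in families
\cite[Theorem~3.4]{DGG}, there is $c>0$ such that
$\int e^{-c(\psi-\sup\psi)}\eta_t^n\le C$ for all $A\eta_t$-psh
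functions $\psi$. H\"older's inequality gives $\int|u'|\,\mu\le C$, and
Jensen's inequality then gives $J\ge1/C$. Clearly $J\le C$. Hence
$|\sup u-\log v|\le C$, and the probability measure
$v^{-1}\MA_\xi(u')=e^{u'}\mu/J$ has a density bounded in $L^r$. By
\cite[Theorem~1.9]{DGG}, $u'\ge V_\xi-C$ with a constant that depends
only on $n$, $r$, this bound and the Skoda constants.
\end{proof}

The next lemma rests on a comparison of masses, as does
\cite[Lemma~7.2]{LPWZ}.

\begin{lemma}\label{lem:continuity}
Let $\xi$ be a smooth closed form on $Z$, let $t_j\to t$, and let
$0\le\delta_j\to0$. Let $u_j$ and $u$ be the solutions for
$((\xi+\delta_j\eta)_{t_j},\mu_j)$ and $(\xi_t,\mu)$, with the same
constants $A$ and $r$. Assume that
\begin{enumerate}
\item the volumes converge to $\vol(\xi_t)$;
\item the densities of $\mu_j$ converge almost everywhere to that of
$\mu$ in product charts;
\item the $u_j$ are uniformly bounded near each point of $Z_t$ outside a
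proper analytic subset.
\end{enumerate}
Then $u_j\to u$ in $L^1_{\rm loc}$ in product charts.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounds} the $u_j$ are bounded above. So every
subsequence has a further subsequence that converges, in $L^1_{\rm loc}$
and almost everywhere, to a $\xi_t$-psh function $u_\infty$. The $L^r$
bound gives $\int e^{u_\infty}\mu=\lim\int e^{u_j}\mu_j=\vol(\xi_t)$.

Take a ball as in (3) and add local potentials. We obtain uniformly
bounded psh functions $\psi_j\to\psi$ with $(\ddc\psi_j)^n=g_j\,dV$ and
$g_j\to g$ almost everywhere. The functions $(\sup_{j\ge k}\psi_j)^*$
have Monge--Amp\`ere measure at least $(\inf_{j\ge k}g_j)\,dV$ and
decrease to $\psi$. Hence $(\ddc\psi)^n\ge g\,dV$ by \cite{BT}. Thus
$\MA_{\xi_t}(u_\infty)\ge e^{u_\infty}\mu$. The left side has mass at
most $\vol(\xi_t)$, so equality holds and $u_\infty=u$.
\end{proof}

\subsection{From the potentials to extension}
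The following criterion is the method of \cite{DNWZ,LPWZ}, adapted to a
boundary as in \cite{LW}.

\begin{proposition}\label{prop:criterion}
Let $B$ and $m$ be as in Theorem~\ref{thm:main}. Suppose that, for each
$\varepsilon\in(0,1]$, the class $[\theta_t+\varepsilon\omega_t]$ has a
volume $v_\varepsilon>0$ independent of $t$. Let $u_{\varepsilon,t}$ be
the solution for $(\theta_t+\varepsilon\omega_t,\mu_{B,t})$. Suppose
also that there is
$\Phi_\varepsilon\in\PSH(\X,\theta+\varepsilon\omega)$ which equals
$u_{\varepsilon,t}$ on $X_t$ for almost all $t$ and satisfies
$\Phi_\varepsilon\ge u_{\varepsilon,0}$ on $X_0$. Then every section $s$
of $L_m|_{X_0}$ extends to a neighborhood of $X_0$.
\end{proposition}

\begin{proof}
We may assume that $s\ne0$ and that $\chi=\frac1m\log|s|^2_{h^m}\le0$.
The function $\chi$ is $\theta_0$-psh, so
$\chi\le V_{\theta_0+\varepsilon\omega_0}$. By Lemma~\ref{lem:bounds},
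the functions $\Psi_j=\Phi_{1/j}-\log v_{1/j}$ satisfy $\Psi_j\le C$ on
$\X$ and $\Psi_j\ge\chi-C$ on $X_0$, with $C$ independent of $j$. The
decreasing limit $\psi=\lim_k(\sup_{j\ge k}\Psi_j)^*$ is therefore
$\theta$-psh, and $\psi\ge\chi-C$ on $X_0$.

View $\mu_B$ as a singular metric on $-K_{\X/\Delta}$. Then
$h^m\mu_Be^{-(m-1)\psi}$ is a metric on $L_m-K_{\X/\Delta}$ with
curvature $(m-1)(\theta+\ddc\psi)+[B]\ge0$. The squared $L^2$ norm of
$s$ is
\[
 \int_{X_0}e^{m\chi-(m-1)\psi}\mu_B\le C'\int_{X_0}e^{\chi}\mu_B<\infty.
\]
On a weakly pseudoconvex K\"ahler manifold such as $\X$, a square
integrable canonical form on $\{t=0\}$ with values in a semipositively
curved singular Hermitian line bundle extends \cite[Theorem~1.1]{ZZ}.
This gives the extension of $s$.
\end{proof}

\section{Local models and constancy of volumes}\label{sec:models}

In this section $B$ is relative SNC with real coefficients in $[0,1)$.
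We fix a K\"ahler form $\gamma$ on $\X$ and put $\alpha=\theta+\gamma$.
Classes are taken in Bott--Chern cohomology, and $N(\cdot)$ is the
divisorial negative part of \cite{BouZ}.

\subsection{The input from the minimal model program}

\begin{theorem}[Hacon--Xie; Li--P\u aun--Wang--Zhou]\label{thm:mmp}
Suppose that $(X_0,B_0)$ is canonical, that $[\alpha_0]$ is big, and
that $B_0$ and $N(\alpha_0)$ have no common component. After shrinking
$\Delta$, the following hold.
\begin{enumerate}
\item \textup{\cite[Theorems~1.1, 1.4, 1.5 and Lemmas~2.25, 2.31]{HX}}
There are a finite $[\alpha_0]$-MMP $X_0\dashrightarrow X_0'$ and a
bimeromorphic morphism $h_0\colon X_0'\to Y_0$ of normal compact
K\"ahler spaces with rational singularities, such that the transform of
$[\alpha_0]$ is $h_0^*[\omega_{Y_0}]$ for a K\"ahler form
$\omega_{Y_0}$. In particular,
$\vol(\alpha_0)=\int_{Y_0}\omega_{Y_0}^n$.
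\item \textup{\cite[Theorem~7.7]{HX}}
This MMP extends to a bimeromorphic map $\X\dashrightarrow\X'$, where
$\X'$ is normal, proper and flat over $\Delta$ with central fiber
$X_0'$. The transform $a'$ of $[\alpha]$ restricts to
$h_0^*[\omega_{Y_0}]$. On a common resolution, $[\alpha]-a'$ is the
class of an effective divisor that is exceptional over $\X'$.
\item \textup{\cite[Lemma~4.18]{LPWZ}}
The morphism $h_0$ deforms to a bimeromorphic morphism $\X'\to\Y$, where
$\Y$ is proper and flat over $\Delta$ with normal fibers. The class $a'$
is the pullback of the class of a K\"ahler form $\omega_\Y$, and
$[\omega_\Y]|_{Y_0}=[\omega_{Y_0}]$.
\end{enumerate}
\end{theorem}

The first hypothesis is arranged by a standard construction, also used
in \cite{LW}.

\begin{lemma}\label{lem:canonical}
There is a composition $\rho\colon\widetilde\X\to\X$ of blowups of
boundary strata with the following properties. The family
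$\widetilde\X\to\Delta$ is smooth with K\"ahler total space. The divisor
$\widetilde B$ defined by
$K_{\widetilde\X}+\widetilde B=\rho^*(K_\X+B)$ is relative SNC with
coefficients in $[0,1)$. All pairs $(\widetilde X_t,\widetilde B_t)$ are
canonical, and $m\widetilde B$ is integral whenever $mB$ is.
\end{lemma}

\begin{proof}
While two components with $b_i+b_j>1$ meet, blow up their intersection.
The new coefficient is $b_i+b_j-1\in(0,1)$. Each new divisor is a
monomial valuation along a stratum of $B$, with integer weights $k_i$
satisfying $\sum k_i(1-b_i)<1$. There are finitely many of these, so the
process stops. At that point $b_i+b_j\le1$ for all components that meet,
and the fibers are canonical by \cite[Corollary~2.31]{KM}.
\end{proof}

\subsection{Volumes and orthogonality}

\begin{proposition}\label{prop:model}
Suppose that all pairs $(X_t,B_t)$ are canonical and that one class
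$[\alpha_t]$ is big. Then $v=\vol(\alpha_t)$ is independent of $t$.
Moreover, each $t_0\in\Delta$ is the center of a disk $D$ over which
there are a modification $\pi\colon Z\to p^{-1}(D)$ from a K\"ahler
manifold, a smooth closed form $P\ge0$, an effective real divisor $E$
and a function $\varphi$ with
\begin{equation}\label{eq:model}
 \pi^*\alpha+\ddc\varphi=P+[E].
\end{equation}
With $D^*=D\setminus\{t_0\}$, they have the following properties.
\begin{enumerate}
\item The divisor $E$ does not contain the strict transform of
$X_{t_0}$. Over $D^*$, the family $Z$ is smooth, the maps $\pi_t$ are
modifications, and $E+K_{Z/\X}+\pi^*B$ is relative SNC.
\item For $t\in D^*$ we have $\int_{Z_t}P^n=v$.
\item For $t\in D^*$ and each component $G$ of $E+K_{Z/\X}$, we have
$\int_{G_t}P^{n-1}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: A model near a big fiber.}
Suppose that $[\alpha_{t_0}]$ is big, and take $t_0=0$. Let $C_0$ be the
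coefficientwise minimum of $B_0$ and $N(\alpha_0)$. By Ehresmann's
theorem the components of $B$ correspond bijectively to those of $B_0$,
so $C_0$ is the restriction of a divisor $0\le C\le B$. Every positive
current in $[\alpha_0]$ dominates $[C_0]$ \cite[Proposition~3.6]{BouZ}.
Hence the class $[\alpha_0]-[C_0]$ has the same volume as $[\alpha_0]$.
Its negative part is $N(\alpha_0)-C_0$, which shares no component with
$B_0-C_0$.

Apply Theorem~\ref{thm:mmp} to the boundary $B-C$. Choose a projective
modification $\pi\colon Z\to\X$ that dominates $\X'$, and let $P$ be the
pullback of $\omega_\Y$. Let $E$ be the sum of $\pi^*C$ and the
effective divisor in part~(2) of that theorem. This gives
\eqref{eq:model}. Property (1) holds after further blowups and
shrinking, by generic smoothness. Integrals of a closed form over the
fibers of the flat family $\Y$ are constant, so
\begin{equation}\label{eq:local-min}
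 \vol(\alpha_t)\ge\int_{Z_t}P^n=\int_{Y_0}\omega_{Y_0}^n
 =\vol(\alpha_0)\qquad(t\in D^*).
\end{equation}

\step{2}{Constancy of the volume}
The function $v(t)=\vol(\alpha_t)$ is upper semicontinuous
\cite[Section~4]{BouV}. By \eqref{eq:local-min}, it has a local minimum
at every point where it is positive. So if $v(t_0)>0$, the set
$\{v\ge v(t_0)\}$ is closed and open, and equals $\Delta$. In
particular $v>0$ everywhere, and $t_0$ may be any point. Thus $v$ is
constant, Step~1 applies at every parameter, and (2) holds.

\step{3}{Orthogonality}
Fix $t\in D^*$. Adding an effective exceptional divisor to a pullback
does not change its volume. Therefore
\[
 \vol(P_t+E_t+K_{Z_t/X_t})=v=\int_{Z_t}P^n,
\]
and so $\vol(P_t+\lambda G_t)=v$ for small $\lambda>0$. Choose a
K\"ahler class $c$ on $Z_t$ such that $c+[G_t]$ is K\"ahler. For nef
classes $a$ and $b$ one has $\vol(a-b)\ge a^n-n\,a^{n-1}\cdot b$
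\cite[Theorem~1.1]{Tos}. Taking $a=[P_t]+\lambda(c+[G_t])$ and
$b=\lambda c$ gives
\[
 v\ge v+n\lambda\int_{G_t}P^{n-1}-O(\lambda^2).
\]
The integral is nonnegative, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
We may assume that some $\mathfrak a_{t_0}$ is pseudoeffective. As in
\cite{LW}, choose $A$ such that $A[\omega]-[B]$ is K\"ahler. For
$0<\lambda<1$, the class $\mathfrak a+\lambda(A[\omega]-[B])$ is big on
$X_{t_0}$. It is the adjoint class of the boundary $(1-\lambda)B$ with
the twist $\beta+\lambda A\omega$. Pull it back by the map of
Lemma~\ref{lem:canonical} and add $\varepsilon$ times a K\"ahler class.
By Proposition~\ref{prop:model}, the resulting class is big on all
fibers and has constant volume. Let $\varepsilon\to0$ and then
$\lambda\to0$. The theorem follows because the volume is continuous and
the pseudoeffective cone is closed.
\end{proof}

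\section{Variation of metrics through the Bochner formula}
\label{sec:variation}

This section is independent of the MMP. Let $q\colon Z\to D$ be a smooth
proper family over a disk, with connected $n$-dimensional fibers and a
K\"ahler form $\eta$ on $Z$. Let $P\ge0$ be a smooth closed form with
$\int_{Z_t}P^n>0$. Let $F=\sum d_iF_i$ be a relative SNC divisor with
real coefficients $d_i>-1$. Denote by $s_i$ the canonical section of
$\OO(F_i)$ and by $\Theta_i$ the curvature of a smooth metric on this
bundle. Finally, let
\[
 \mu=\prod_i|s_i|^{2d_i}\,\mu',
\]
where $\mu'$ is a smooth positive relative volume form.

\begin{proposition}\label{prop:variation}
Assume that $\ddc\log\mu\le P+[F]$, and that $\int_{F_{i,t}}P^{n-1}=0$
whenever $d_i>0$. Let $w_t$ be the solution for $(P_t,\mu_t)$. Then the
$w_t$ define a locally bounded function $w$ on $Z$ with $P+\ddc w\ge0$
in the sense of currents.
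\end{proposition}

\subsection{A smooth Dirichlet problem}
Fix a closed disk $\DD\subset D$, and change $t$ affinely so that it
becomes the unit disk. Put
\[
 \Z=q^{-1}(\DD),\qquad \kappa=\ddc|t|^2,\qquad g=1-|t|^2,
\]
and let $\sigma$ be the normalized arc length on $\partial\DD$. For a
smooth function $k$ on $\DD$, Green's formula reads
\begin{equation}\label{eq:green}
 \int_\DD g\,\ddc k=\int_{\partial\DD}k\,d\sigma-\int_\DD k\,\kappa .
\end{equation}
We use small parameters $0<\tau\le a\le\delta$, and write
\[
 P_\delta=P+\delta\eta,\qquad \mu_a=\prod_i(|s_i|^2+a)^{d_i}\,\mu'.
\]
Constants without a subscript do not depend on these parameters.

Let $w_{\delta,t}$ be the solution for $(P_{\delta,t},\mu_{\delta,t})$.
By the Aubin--Yau theorem and the implicit function theorem, $w_\delta$
is smooth on $Z$ and strictly $P_\delta$-psh on each fiber. The measures
$\mu_a$ satisfy the hypotheses of Lemma~\ref{lem:bounds} uniformly, and
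$V_\xi=0$ when $\xi\ge0$. Hence $w$ and $w_\delta$ are uniformly bounded
on $\Z$. By Lemma~\ref{lem:continuity}, $w_t$ depends continuously on
$t$ in $L^1$, and $w_{\delta,t}\to w_t$ in $L^1$ as $\delta\to0$.

For large $\Lambda=\Lambda(\delta)$, the function
$\underline U=w_\delta-\Lambda g$ is strictly $P_\delta$-psh near $\Z$.
Given $a$ and $\delta$, fix $\tau$ so small that
$(n+1)\tau\mu_a\wedge\kappa$ is less than both $P_\delta^{n+1}$ and
$(P_\delta+\ddc\underline U)^{n+1}$ on $\Z$. Consider the problem
\begin{equation}\label{eq:dirichlet}
 T:=P_\delta+\ddc U>0,\qquad T^{n+1}=(n+1)\tau\,\mu_a\wedge\kappa,
 \qquad U|_{\partial\Z}=w_\delta .
\end{equation}
On a compact K\"ahler manifold with smooth boundary, a nondegenerate
Dirichlet problem with a smooth strict subsolution has a smooth solution
that lies above it; see \cite{Guan} and \cite[Theorem~1.3]{Blocki}. So
\eqref{eq:dirichlet} has a solution $U\in C^\infty(\Z)$ with
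$U\ge\underline U$.

At an interior minimum of $U$ we would have
$T^{n+1}\ge P_\delta^{n+1}$, contrary to the choice of $\tau$. Also
$\tr_\eta\ddc U\ge-C$, so the linear maximum principle bounds $U$ from
above. Thus
\begin{equation}\label{eq:bound}
 |U|\le M
\end{equation}
for a constant $M$. We need no estimate for the derivatives of $U$.

\subsection{The Bochner inequality}
Define a smooth function $H$ on $\Z$ and a function $\mathcal H$ on
$\DD$ by
\[
 T_t^n=e^{H+U}\mu_{a,t},\qquad \mathcal H(t)=\int_{Z_t}H^+\,T^n .
\]
To describe the errors caused by the regularization, put
\[
 \Theta_{i,a}=\Theta_i+\ddc\log(|s_i|^2+a),\qquad
 \Theta_a=\sum_{d_i>0}d_i\Theta_{i,a},\qquad
 \chi_a=\sum_i\frac a{|s_i|^2+a}.
\]
Direct differentiation gives
$\Theta_{i,a}\ge\frac a{|s_i|^2+a}\Theta_i$. The first hypothesis of
Proposition~\ref{prop:variation} means that
$\ddc\log\mu_a\le P+\sum_id_i\Theta_{i,a}$. Therefore, for a large
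constant $A$,
\begin{equation}\label{eq:R}
 R_a:=\Theta_a+A\chi_a\eta\ge0,\qquad \ddc\log\mu_a\le P_\delta+R_a .
\end{equation}

\begin{lemma}\label{lem:bochner}
For small $\delta$,
\[
 \int_\DD\mathcal H\,\kappa\le\int_{\partial\DD}\mathcal H\,d\sigma
 +\int_\Z g\,R_a\wedge T^n+C\sqrt\tau .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The length of $dt$.}
Write $\Delta_T=\tr_T\ddc$. By \eqref{eq:dirichlet},
\begin{equation}\label{eq:length}
 \tr_T\kappa=\frac{(n+1)\,T^n\wedge\kappa}{T^{n+1}}=\frac{e^{H+U}}{\tau},
 \qquad -\Ric(T)=\ddc\log\mu_a .
\end{equation}
Up to a constant factor, $\tr_T\kappa$ is the squared norm of the
nowhere vanishing holomorphic form $dt$. The Bochner formula says that
$\Delta_T\log\tr_T\kappa$ is at least the Ricci curvature in the
direction dual to $dt$; this is the Chern--Lu inequality for a flat
target \cite{Lu,YauS}. The form $P_\delta+R_a$ is semipositive, so its
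value in a unit direction is at most its trace. Hence \eqref{eq:R} gives
\[
 \Delta_T(H+U)\ge-\tr_T(P_\delta+R_a).
\]
Since $\Delta_TU=n+1-\tr_TP_\delta$, we obtain
\[
 \Delta_TH\ge-(n+1)-\tr_TR_a .
\]

\step{2}{Absorbing the constant}
Put $G=H-\sqrt\tau\,g$. Where $G>0$ we have $H>0$, and
\eqref{eq:length} and \eqref{eq:bound} give
\[
 \Delta_T(-\sqrt\tau\,g)=\sqrt\tau\,\tr_T\kappa\ge e^{-M}/\sqrt\tau .
\]
This exceeds $n+1$ when $\delta$, and with it $\tau$, is small. Thus
$\Delta_TG\ge-\tr_TR_a$ on $\{G>0\}$.

\step{3}{Integration}
Let $\vartheta$ be a smooth convex function that vanishes on
$(-\infty,0]$ and has $\vartheta'\le1$. By Step~2 and $R_a\ge0$,
\[
 \ddc\vartheta(G)\wedge T^n\ge-R_a\wedge T^n\quad\text{on }\Z .
\]
As $T$ is closed, $k(t)=\int_{Z_t}\vartheta(G)\,T^n$ satisfies
$\ddc k\ge-q_*(R_a\wedge T^n)$. Apply \eqref{eq:green} and let
$\vartheta(x)$ tend to $x^+$. The lemma follows because
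$H^+-\sqrt\tau\le G^+\le H^+$.
\end{proof}

\subsection{The two error terms}

\begin{lemma}\label{lem:errors}
We have $\displaystyle\lim_{\delta\to0}\,\limsup_{a\to0}
\int_\DD\mathcal H\,\kappa=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: The boundary term.}
Over $\partial\DD$ we have $T_t^n=e^{w_\delta}\mu_{\delta,t}$. Since
$a\le\delta$,
\[
 H^+=\log^+\frac{\mu_\delta}{\mu_a}
 \le\sum_{d_i>0}d_i\log\Bigl(1+\frac\delta{|s_i|^2}\Bigr).
\]
The right side tends to $0$ with $\delta$ in every $L^{r'}$ with
$r'<\infty$, while $T_t^n$ has a density bounded in some $L^r$ with
$r>1$. So $\int_{\partial\DD}\mathcal H\,d\sigma\to0$ as $\delta\to0$,
uniformly in $a$.

\step{2}{The terms containing $\chi_a$}
Fix $\delta$. Since $U\ge\underline U$ with equality on $\partial\Z$, we
can extend $U$ by $\underline U$ to a $P_\delta$-psh function on a fixed
neighborhood of $\Z$. This extension is bounded independently of $a$.
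The Chern--Levine--Nirenberg inequality
\cite[Chapter~III, (3.11)]{Dem} gives
\[
 \int_\Z\bigl(1+\bigl|\log|s_i|^2\bigr|\bigr)\,T^j\wedge\eta^{n+1-j}
 \le C_\delta\qquad(0\le j\le n).
\]
Distinguishing whether $|s_i|^2\ge\sqrt a$ or not, we see that
$a/(|s_i|^2+a)\le\sqrt a+2\bigl|\log|s_i|^2\bigr|/|\log a|$. Therefore
\begin{equation}\label{eq:cln}
 \lim_{a\to0}\int_\Z\chi_a\,T^j\wedge\eta^{n+1-j}=0\qquad(0\le j\le n).
\end{equation}
It remains to estimate $\int_\Z g\,\Theta_a\wedge T^n$.

\step{3}{The zeros of the density}
Put $S=\sum_{j=0}^{n-1}T^j\wedge P_\delta^{n-1-j}$ and
$k(t)=\int_{Z_t}U\,\Theta_a\wedge S$. Since
$T^n-P_\delta^n=\ddc U\wedge S$ and $\Theta_a$ is closed,
\begin{equation}\label{eq:zeros}
 \int_\Z g\,\Theta_a\wedge T^n
 =\int_\Z g\,\Theta_a\wedge P_\delta^n+\int_\DD g\,\ddc k .
\end{equation}
As $a\to0$, the first term on the right tends to
$\sum_{d_i>0}d_i\int_{F_i\cap\Z}g\,P_\delta^n$. For $d_i>0$, the
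semipositive form $P$ has rank at most $n-2$ on $F_{i,t}$, because
$\int_{F_{i,t}}P^{n-1}=0$. Hence it has rank at most $n-1$ on $F_i$, and
the limit is $O(\delta)$.

For the second term, write $\Theta_a=R_a-A\chi_a\eta$ as a difference of
semipositive forms. By \eqref{eq:bound},
\[
 |k(t)|\le M\int_{Z_t}(\Theta_a+2A\chi_a\eta)\wedge S
 =Mn\sum_{d_i>0}d_i\int_{F_{i,t}}P_\delta^{n-1}
 +2AM\int_{Z_t}\chi_a\,\eta\wedge S .
\]
The sum is $O(\delta)$, again by orthogonality. As $a\to0$, the last
integral tends to zero in $L^1(\DD,\kappa)$ by \eqref{eq:cln}. It also
tends to zero in $L^1(\partial\DD,\sigma)$ by dominated convergence,
since $S_t$ does not depend on $a$ for $t\in\partial\DD$. By
\eqref{eq:green}, the upper limit of \eqref{eq:zeros} as $a\to0$ is
$O(\delta)$. Now apply Lemma~\ref{lem:bochner}.
\end{proof}

\subsection{Comparison and joint positivity}

\begin{proof}[Proof of Proposition~\ref{prop:variation}]
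\emph{Step 1: Comparison on the fibers.}
By Lemma~\ref{lem:errors}, we can choose $a=a(\delta)$ so that
$\int_\DD\mathcal H\,\kappa\to0$ as $\delta\to0$. Let $U_\delta$ be the
corresponding solution of \eqref{eq:dirichlet}. On $Z_t$, put
$\Omega=\{U_\delta<w_\delta\}$. The comparison principle gives
$\int_\Omega e^{w_\delta}\mu_\delta\le\int_\Omega T^n$, and hence
\[
 \int_\Omega\bigl(e^{w_\delta}\mu_\delta-e^{U_\delta}\mu_a\bigr)
 \le\int_\Omega(1-e^{-H})\,T^n\le\mathcal H(t).
\]
Both $\mu_\delta$ and $\mu_a$ tend to $\mu$ in $L^1(\Z)$, and all
potentials are uniformly bounded. Integrating in $t$, we get
$\int_\Z(e^{w_\delta}-e^{U_\delta})^+\,\mu\wedge\kappa\to0$. The density
of $\mu$ is positive almost everywhere, so
\begin{equation}\label{eq:comparison}
 (w_\delta-U_\delta)^+\longrightarrow0\quad\text{in }L^1(\Z).
\end{equation}

\step{2}{The submean inequality}
Take a product chart $(z,t)$, with potentials $\rho$ for $P$ and $\rho'$
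for $\eta$, and a test function $\zeta(z)\ge0$. For a function $f$ on
the chart, write $\langle f\rangle(t)=\int f(z,t)\zeta(z)\,dV(z)$. The
function $\langle w+\rho\rangle$ is continuous.

Let $\DD$ be any closed disk in the base of the chart. The function
$\langle U_\delta+\rho+\delta\rho'\rangle$ is subharmonic on $\DD$, so
it lies below the Poisson integral of its boundary values
$\langle w_\delta+\rho+\delta\rho'\rangle$. Let $\delta\to0$ and use
\eqref{eq:comparison}. We find that $\langle w+\rho\rangle$ lies below
the Poisson integral of its own boundary values almost everywhere on
$\DD$, and hence everywhere. Thus it is subharmonic.

Since $\zeta$ is arbitrary, $\partial_t\partial_{\bar t}(w+\rho)\ge0$ as
a distribution. This holds in every product chart, in particular in the
coordinates $(z-ct,t)$ for $c\in\mathbb C^n$. So the complex Hessian of
$w+\rho$ is nonnegative on all vectors $(c,1)$, and therefore on all
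vectors.
\end{proof}

\section{Descent and proof of the extension theorem}\label{sec:proof}

\begin{proposition}\label{prop:descent}
In the setting of Proposition~\ref{prop:model}, let $u_t$ be the
solution for $(\alpha_t,\mu_{B,t})$. There is $\Phi\in\PSH(\X,\alpha)$
such that $\Phi|_{X_t}=u_t$ for almost all $t$ and $\Phi|_{X_0}\ge u_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Away from a discrete set.}
Take the model of Proposition~\ref{prop:model} at a point $t_0$, and
work over a disk contained in $D^*$. Put
\[
 \mu=e^\varphi\pi^*\mu_B,\qquad F=E+K_{Z/\X}-\pi^*B .
\]
By \eqref{eq:model}, $\varphi$ has logarithmic poles along $E$ and is
otherwise smooth. So $\mu$ has the form required in
Section~\ref{sec:variation}, and
\[
 \ddc\log\mu=P-\pi^*\gamma+[F]\le P+[F].
\]
The coefficients of $F$ exceed $-1$ because $(X_t,B_t)$ is klt. Its
positive part is supported on $E+K_{Z/\X}$, so
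Proposition~\ref{prop:model}(3) supplies the orthogonality. Hence
Proposition~\ref{prop:variation} gives $P+\ddc w\ge0$.

The function $w_t+\varphi_t$ is $\pi_t^*\alpha_t$-psh, so it descends to
$X_t$. Nonpluripolar products put no mass on divisors. Hence the
descended function solves the equation for $(\alpha_t,\mu_{B,t})$, with
mass $\int_{Z_t}P^n=v$, and it equals $u_t$. Thus, over $D^*$, the
function $u$ agrees almost everywhere with an $\alpha$-psh function.

Since $t_0$ is arbitrary, this holds outside a closed discrete set of
fibers. By Lemma~\ref{lem:bounds}, $u$ is bounded above. So the
$\alpha$-psh function extends across these fibers, and we call the
extension $\Phi$.

\step{2}{The central fiber}
Use the model at $t_0=0$. The function $\varphi$ descends to an
$\alpha$-psh function near $X_0$, which is smooth outside an analytic
set not containing $X_0$. For small $t\ne0$, Lemma~\ref{lem:bounds}
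gives $u_t\ge V_{\alpha_t}-C\ge\varphi_t-C'$. So
Lemma~\ref{lem:continuity} applies, and $u_t\to u_0$ in $L^1$. Choose
$t_j\to0$ with $\Phi|_{X_{t_j}}=u_{t_j}$. The upper semicontinuity of
$\Phi$ gives $\Phi|_{X_0}\ge u_0$ almost everywhere. Both functions are
quasi-psh, so the inequality holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\rho$ of Lemma~\ref{lem:canonical} identifies the sections of
$L_m$ with those of $\rho^*L_m$, both on the fibers and over open
subsets of $\Delta$. So, to prove the extension statement, we may assume
that all pairs $(X_t,B_t)$ are canonical.

If $L_m|_{X_0}$ has a nonzero section, then
$[\theta_0+\varepsilon\omega_0]$ is big for every $\varepsilon>0$.
Propositions~\ref{prop:model} and~\ref{prop:descent}, with
$\gamma=\varepsilon\omega$, give the hypotheses of
Proposition~\ref{prop:criterion}. Hence every section of $L_m|_{X_0}$
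extends.

The same is true at every parameter. Thus the restriction map
$(p_*L_m)_t\to H^0(X_t,L_m|_{X_t})$ is surjective for all $t$. The sheaf
$L_m$ is flat over $\Delta$. By the base change theorem
\cite[Chapter~III, Section~3]{BS}, $p_*L_m$ is therefore locally free
and commutes with arbitrary holomorphic base change. Its rank at $t$ is
$P_m(X_t,B_t)$, which is consequently constant.
\end{proof}

\end{document}
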